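\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}

\newcommand{\BS}{Brian\c{c}on-Skoda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ut}{\underline{t}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
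\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainapp}{Main Application}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Brian\c{c}on-Skoda theorem and uniformity in excellent rings via a single Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J=(f_1,\dots,f_n)$ be an ideal of an arbitrary ring $R$. Ma, McDonald, R.G.\ and Schwede showed that $\overline{J^{n+k-1}}$ vanishes in the tensor product of a Buchsbaum-Eisenbud complex with the derived global sections of a blowup. We give a proof that uses only the Koszul complex of $x_1-f_1,\dots,x_n-f_n$ over $R[\ux]/(\ux)^k$.

The same complex leads directly from Gabber's weak local uniformization to their uniform Artin-Rees and uniform \BS{} theorems for quasi-excellent rings of finite dimension. Hypercovers, Huneke's criteria and uniform annihilators of local cohomology are no longer needed.
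\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be an ideal of a ring $R$, generated by $\uf=f_1,\dots,f_n$. The \BS{} theorem is the containment
\[
\overline{J^{n+k-1}}\subseteq J^k \qquad (k\geq 1),
\]
where the bar stands for integral closure. It was found for smooth complex varieties in \cite{BS}, and extended to regular rings in \cite{LS} and to excellent $F$-rational rings in \cite{AH}. Lipman and Teissier \cite{LT} obtained it for pseudo-rational rings with $\dim R$ in place of $n$. Ma, McDonald, R.G.\ and Schwede traced all of these results to one statement that holds over every ring \cite[Theorem 2.2]{MMRS}. Our purpose is to give a simpler proof of that statement and of its principal application.

Write $L^k(\uf)$ for the Buchsbaum-Eisenbud complex \cite{BE}. It is the specialization along $t_j\mapsto f_j$ of a certain finite free resolution of $\bZ[\ut]/(\ut)^k$ over $\bZ[\ut]=\bZ[t_1,\dots,t_n]$, and its term of degree zero is $R$. We will need to know nothing else about it.

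\begin{mainthm}[Theorem \ref{thm.Main}]
Let $R$ be any ring, let $J=(f_1,\dots,f_n)$, and let $Y$ be an $R$-scheme.
\begin{enumerate}[\rm(a)]
\item If $J\cO_Y=\cO_Y(-E)$ for an effective Cartier divisor $E$, then the canonical maps
\begin{align*}
\cO_Y(-(n+k-1)E)&\to L^k(\uf)\otimes\cO_Y,\\
\RG(Y,\cO_Y(-(n+k-1)E))&\to L^k(\uf)\Lotimes\RG(Y,\cO_Y)
\end{align*}
vanish in $D(Y)$ and $D(R)$ respectively. This applies to the blowup of $\overline{J^{n+k-1}}$.
\item If $Y\to\Spec R$ factors through that blowup, then the image of $\overline{J^{n+k-1}}$ in the module $H_0\big(L^k(\uf)\Lotimes\RG(Y,\cO_Y)\big)$ is zero.
\end{enumerate}
\end{mainthm}

Since $H_0(L^k(\uf))=R/J^k$, part (b) gives the \BS{} containment as soon as $R\to\RG(Y,\cO_Y)$ has a left inverse. For the consequences concerning pseudo-rational singularities, Du Bois singularities and closure operations, see \cite[Sections 3 and 4]{MMRS}.

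The most involved argument in \cite{MMRS} is the solution of two conjectures of Huneke \cite[Conjectures 1.3 and 1.4]{Hu}. Our proof of the Main Theorem extends to a direct proof of these as well.

\begin{mainapp}[Corollaries \ref{cor.AR} and \ref{cor.BS}]
Let $R$ be a quasi-excellent Noetherian ring of finite dimension.
\begin{enumerate}[\rm(a)]
\item Given finitely generated $R$-modules $N\subseteq M$, there is an $\ell$ such that $J^{k+\ell}M\cap N\subseteq J^kN$ for every ideal $J$ and every $k\geq0$.
\item If $R$ is reduced, there is an $\ell$ such that $\overline{J^{k+\ell}}\subseteq J^k$ for every ideal $J$ and every $k\geq 0$.
\end{enumerate}
\end{mainapp}

\subsection{Earlier proofs and strategy}

The proof of the Main Theorem in \cite{MMRS} is already short, but it depends on the internal structure of the Buchsbaum-Eisenbud or Eagon-Northcott complex. To build an exact subcomplex on the blowup, one needs the length of that complex, the form of each differential, and its exactness for the unit ideal. Bhatt's variant \cite[Remark 2.3]{MMRS} uses the same subcomplex when $k>1$.

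We start instead from the observation that, up to homotopy, $L^k(\uf)$ is an ordinary Koszul complex:
\[
K^k(\uf):=\Kos\big(x_1-f_1,\dots,x_n-f_n;\ R[x_1,\dots,x_n]/(\ux)^k\big).
\]
Where $J$ is generated by a nonzerodivisor $g$, rescaling the variables by $g$ replaces $x_j-f_j$ by $x_j-f_j/g$. These elements generate the unit ideal, because the $x_j$ are nilpotent. The rescaling costs a factor $g^{n+k-1}$, with $n$ coming from the exterior algebra and $k-1$ from the truncated polynomial ring. That is the whole proof.

The saving is greater for the Main Application. In \cite[Section 5]{MMRS}, a regular alteration hypercover is constructed, compared with a Zariski hypercover, and equipped with compatible splittings. The outcome is fed into Huneke's criteria \cite{Hu}. This also requires Zhou's uniform annihilators of local cohomology \cite{Zh}, reductions with few generators, and a passage from quasi-excellent to excellent rings. Of all this we keep only the starting point, Gabber's theorem. Hypercovers are replaced by one trace computed over $R$. The remaining ingredients are replaced by a Noetherian induction on the higher homology of $K^k(\uf)$.

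Several ideas below are borrowed. For regular sequences, resolutions of $R/J^k$ of the shape $K^k(\uf)$ were studied by Baker and W\"uthrich \cite{Ba,Wu}. Our last step, factoring through an exact subcomplex, is shared with \cite{MMRS} and goes back to the Skoda complex \cite[Section 9.6]{La}. Lazarsfeld and Lee \cite[Theorem B]{LL} used the Skoda complex to kill higher Koszul homology. The trace argument adapts one of Bhatt, recorded in \cite[Remark 3.4]{MS} and also used in \cite{MMRS}. Proposition \ref{prop.Ann} is known through the work of Aoki \cite{Ao}, but we prove it directly. In a related direction, Diembeck \cite{Di} combines the Main Theorem with descendability to obtain bounds of the form $(\overline{J^{n+k-1}})^N\subseteq J^k$.

\section{Integral closure and a Koszul complex}\label{sec.Main}

This section contains the complete proof of the Main Theorem. Rings are commutative, $n$, $k$ and $m$ are positive integers, and $H_i=H^{-i}$. A nonpositive power of an ideal means the unit ideal.

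\subsection{Partially normalized blowups}

Integral closure enters only through the following standard fact.

\begin{lemma}\label{lem.Blowup}
If $Y$ is the blowup of $\overline{J^m}$, then $\overline{J^m}\cO_Y=J^m\cO_Y$, and $J\cO_Y$ is invertible.
\end{lemma}

\begin{proof}
In a local ring $\cO$ of $Y$, the invertible ideal $\overline{J^m}\cO$ is generated by some $h\in\overline{J^m}$, which is a nonzerodivisor of $\cO$. Write $J^m\cO=h\fb$. An equation of integral dependence of degree $r$ for $h$ over $J^m$ gives $h^r\in h^r\fb$, so $\fb=\cO$. This proves the equality. An ideal with an invertible power is itself invertible.
\end{proof}

\subsection{The Koszul complex over truncated polynomials}

The complex $K^k(\uf)$ defined in the introduction is finite free over $R$. In degree $i$ it has the basis $x^\alpha e_\sigma$, where $|\alpha|\leq k-1$ and $\sigma\subseteq\{1,\dots,n\}$ has $i$ elements. Its differential is
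\begin{equation}\label{eq.Diff}
\partial(x^\alpha e_\sigma)=\sum_{j\in\sigma}\pm\,(x_j-f_j)\,x^\alpha e_{\sigma\setminus\{j\}},
\end{equation}
and $H_0(K^k(\uf))=R/J^k$. The basis element $1$ defines a map $R\to K^k(\uf)$.

\begin{lemma}\label{lem.Compare}
There is a homotopy equivalence $K^k(\uf)\simeq L^k(\uf)$ compatible, up to homotopy, with the maps from $R$.
\end{lemma}

\begin{proof}
By base change we may assume that $R=\bZ[\ut]$ and $\uf=\ut$. Then the $x_j-t_j$ are polynomial variables over $\bZ[\ux]/(\ux)^k$, so they form a regular sequence. Hence both complexes are free resolutions of $R/(\ut)^k$, and both maps from $R$ lift the quotient map.
\end{proof}

Give $x^\alpha e_\sigma$ the \emph{weight} $w=|\alpha|+|\sigma|$. In \eqref{eq.Diff}, the terms involving $x_j$ preserve the weight and the terms involving $f_j$ lower it by one. Therefore
\[
F^mK^k(\uf):=\bigoplus_{\alpha,\sigma}J^{\,m-w}\,x^\alpha e_\sigma
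\]
is a subcomplex of $K^k(\uf)$, and it contains $J^m\cdot 1$. On an $R$-scheme $Y$, the same formula with $J\cO_Y$ in place of $J$ defines a subcomplex $\cF^m\subseteq K^k(\uf)\otimes\cO_Y$.

\begin{lemma}\label{lem.Exact}
Suppose $J=gR$ for a nonzerodivisor $g$. Then $F^{n+k-1}K^k(\uf)$ is exact. For any $m$, the complex $F^mK^k(\uf)$ is exact in degrees $\leq m-k$.
\end{lemma}

\begin{proof}
The elements $f_j/g$ generate the unit ideal and the $x_j$ are nilpotent, so the $x_j-f_j/g$ generate the unit ideal of $R[\ux]/(\ux)^k$. Thus the Koszul complex $K^k(\uf/g)$ is exact. By \eqref{eq.Diff}, the rule
\[
x^\alpha e_\sigma\mapsto g^{m-w}x^\alpha e_\sigma
\]
identifies the complex $K^k(\uf/g)$ with $F^mK^k(\uf)$ in the range of degrees where all weights are at most $m$. This range includes the degrees $\leq m-k+1$, and for $m=n+k-1$ it is the entire complex.
\end{proof}

\subsection{The main result}

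\begin{theorem}\label{thm.Main}
Let $R$ be a ring, $J=(f_1,\dots,f_n)$, and $m=n+k-1$. If $Y$ is an $R$-scheme with $J\cO_Y=\cO_Y(-E)$ for an effective Cartier divisor $E$, then the maps
\[
\cO_Y(-mE)\to L^k(\uf)\otimes\cO_Y
\quad\text{and}\quad
\RG(Y,\cO_Y(-mE))\to L^k(\uf)\Lotimes\RG(Y,\cO_Y)
\]
vanish in the derived category. For any $Y\to\Spec R$ that factors through the blowup of $\overline{J^m}$, the image of $\overline{J^m}$ in $H_0\big(L^k(\uf)\Lotimes\RG(Y,\cO_Y)\big)$ is zero.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.Compare} we may replace $L^k(\uf)$ with $K^k(\uf)$. The first map then factors as
\[
J^m\cO_Y\cdot 1\ \subseteq\ \cF^m\ \subseteq\ K^k(\uf)\otimes\cO_Y,
\]
and $\cF^m$ is exact on stalks by Lemma \ref{lem.Exact}. So the first map vanishes. The second is obtained from it by applying $\RG(Y,-)$, since $K^k(\uf)$ is finite free.

It is enough to check the last claim on the blowup itself. There Lemma \ref{lem.Blowup} shows that $J\cO_Y=\cO_Y(-E)$ and that $\overline{J^m}$ maps into $\Gamma(Y,\cO_Y(-mE))$, so the claim follows by applying $H_0$ to the second map.
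\end{proof}

\section{Uniform Artin-Rees and uniform Brian\c{c}on-Skoda}\label{sec.Uniform}

Here is the plan. For $m\geq k$, reduction modulo $(\ux)^k$ gives a \emph{transition map} $K^m(\uf)\to K^k(\uf)$. We will show that it kills $H_i$ for $i\geq 1$ once $m-k$ exceeds a bound independent of $\uf$ and $k$, even with coefficients in a finitely generated module. For $i=1$ this gives uniform Artin-Rees. Over a domain, Lemma \ref{lem.Exact} yields the vanishing up to multiplication by any element $c$ that factors through $\RG(Y,\cO_Y)$ for all birational blowups $Y$. We first find such a $c\neq0$, and then remove it by passing to $R/cR$.

\subsection{One multiplier for all blowups}

Our only deep input is weak local uniformization, in the following form.

\begin{theorem}[{Gabber, \cite[Expos\'e VII, Th\'eor\`eme 1.1 and Expos\'e II, Th\'eor\`eme 3.2.1]{ILO}}]\label{thm.Gabber}
Let $R$ be a quasi-excellent Noetherian domain. There are a proper surjective map $V\to\Spec R$ and a finite open cover $V=\bigcup V_j$ such that each $V_j\to\Spec R$ factors through a regular $R$-scheme of finite type.
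\end{theorem}

For finitely generated modules, the next statement follows from Aoki's strong generation theorem \cite{Ao} and a result of Elagin and Lunts, as explained in \cite[Section 3]{DLT}.

\begin{proposition}\label{prop.Ann}
Let $R$ be a quasi-excellent Noetherian domain of finite dimension. There are $0\neq c\in R$ and $s\geq1$ such that $c\cdot\Ext^s_R(M,N)=0$ for all $R$-modules $M$ and $N$.
\end{proposition}

\begin{proof}
Let $Q$ be the fraction field of $R$. Refine the cover in Theorem \ref{thm.Gabber} so that each $V_j$ is affine and maps to $\Spec B_j$, for a regular finitely generated $R$-algebra $B_j$. The ring $B=\prod B_j$ is regular of finite Krull dimension $b$, so it has global dimension $b$. The alternating \v{C}ech complex $C$ of the cover is bounded and computes $\RG(V,\cO_V)$. Each of its terms $C^p$ is a $B$-module, although its differentials are only $R$-linear.

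We first treat $B$-modules. Write $B$ as a quotient of $T=R[t_1,\dots,t_r]$, and let $\Omega$ be a finitely generated $r$th syzygy of $B$ over $T$. By Hilbert's syzygy theorem, $\Omega\otimes Q$ is projective over $T\otimes Q$. Clearing denominators, we find $0\neq a_0\in R$ such that $a_0\cdot\id_\Omega$ factors through a free $T$-module. Free $T$-modules are free over $R$, so $a_0$ kills $\Tor^R_i(B,-)$ and $\Ext_R^i(B,-)$ for $i>r$. The same then holds for every projective $B$-module. Put $a=a_0^{b+1}$ and $q=r+b$. Induction on the projective dimension over $B$ shows that
\begin{equation}\label{eq.Kill}
a\cdot\Tor^R_i(X,-)=0=a\cdot\Ext^i_R(X,-)\quad\text{for every $B$-module $X$ and every $i>q$.}
\end{equation}

Next we treat $C$. Consider the first quadrant spectral sequence
\[
\Ext^i_R\big(\Tor^R_j(C^p,M),N\big)\ \Rightarrow\ \Ext^{i+j}_R(C^p\Lotimes M,N).
\]
Both $C^p$ and $\Tor_j^R(C^p,M)$ are $B$-modules, so by \eqref{eq.Kill} the element $a$ kills each term with $j>q$ or $i>q$. Hence $a^{u+1}$ kills $\Ext^u_R(C^p\Lotimes M,N)$ whenever $u\geq s:=2q+1$. The module $\Ext^s_R(C\Lotimes M,N)$ has a finite filtration whose factors are subquotients of the modules $\Ext^{s+p}_R(C^p\Lotimes M,N)$, one for each term of $C$. It is therefore killed by a power $a^v$ that does not depend on $M$ or $N$.

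Finally we treat $R$. The generic fiber of $V$ is nonempty, so $Q\to C\otimes Q$ has a left inverse in $D(Q)$. As $V$ is proper, $C$ has finitely generated cohomology, and thus $\Hom_{D(R)}(C,R)\otimes Q=\Hom_{D(Q)}(C\otimes Q,Q)$. So multiplication by some $c_0\neq0$ on $R$ factors through $C$. Multiplication by $c_0$ on $\Ext^s_R(M,N)$ then factors through $\Ext^s_R(C\Lotimes M,N)$, and $c=c_0a^v$ works.
\end{proof}

Bhatt's trace argument splits $R\to\RG(Y,\cO_Y)$ when $Y$ is proper birational and $\RG(Y,\cO_Y)$ is perfect. We note that it gives a splitting up to $c$ when multiplication by $c$ merely factors through a perfect complex.

\begin{lemma}\label{lem.Trace}
Let $R$ be a Noetherian domain. Suppose that $c\in R$ and $s\geq1$ satisfy $c\cdot\Ext^s_R(M,N)=0$ for all finitely generated $M$ and $N$. Then for every proper birational $Y\to\Spec R$ there is a map $\varphi:\RG(Y,\cO_Y)\to R$ whose composition with $R\to\RG(Y,\cO_Y)$ is multiplication by $c$.
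\end{lemma}

\begin{proof}
Represent $A=\RG(Y,\cO_Y)$ by a complex $G$ of finite free modules with $G_j=0$ for $j\ll0$. Put $M=\coker(G_1\to G_0)$ and $N=\coker(G_{s+1}\to G_s)$. Since $H_j(A)=0$ for $j>0$, the complex $G_{\geq0}$ resolves $M$, and the perfect subcomplex $P=G_{<s}$ fits in a triangle
\[
P\xrightarrow{\ \iota\ }A\to N[s]\xrightarrow{+1}.
\]
Now $\Hom_{D(R)}(A,N[s])=H^s(\Hom_R(G,N))=\Ext^s_R(M,N)$ is killed by $c$. Hence $c\cdot\id_A=\iota\beta$ for some $\beta:A\to P$.

Let $\mu$ be the multiplication of $A$. By adjunction, the composition
\[
A\Lotimes P\xrightarrow{1\otimes\iota}A\Lotimes A\xrightarrow{\ \mu\ }A\xrightarrow{\ \beta\ }P
\]
gives a map $A\to\mathbb{R}\!\Hom_R(P,P)$. Define $\varphi$ by following this with the trace $\mathbb{R}\!\Hom_R(P,P)\cong P^\vee\otimes P\to R$. Then $\varphi(1)=\tr(\beta\iota)$. This element of $R$ can be computed over the fraction field $Q$, where $A\otimes Q\cong Q$. There we have $\tr(\beta\iota)=\tr(\iota\beta)=c$.
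\end{proof}

\subsection{Higher homology}

The next lemma lets us apply Lemma \ref{lem.Exact} to cycles of positive degree. It holds over any ring.

\begin{lemma}\label{lem.Cycles}
For $i\geq1$, every class in $H_i(K^m(\uf))$ is represented by a cycle in $F^mK^m(\uf)$.
\end{lemma}

\begin{proof}
It suffices to show that $K^m(\uf)/F^mK^m(\uf)$ has no homology in positive degrees. Let $\fa=(\uf,\ux)\subseteq R[\ux]$. The quotient complex has $\bigoplus_{|\sigma|=i}(R[\ux]/\fa^{m-i})\,e_\sigma$ in degree $i$. The $R$-algebra automorphism $x_j\mapsto x_j+f_j$ preserves $\fa$ and carries $x_j-f_j$ to $x_j$. It therefore identifies the quotient complex with
\[
\bigoplus_{w\geq 0}\ R/J^{m-w}\otimes_R\Kos(\ux;R[\ux])_w,
\]
where the subscript denotes the summand of weight $w$. For $w=0$ that summand is $R$, in degree zero. For $w>0$ it is a bounded exact complex of free $R$-modules, and so it stays exact after tensoring.
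\end{proof}

Part (a) of the following result recovers \cite[Theorem 5.3]{MMRS}. Note that the number of generators of $J$ plays no role.

\begin{proposition}\label{prop.UpToC}
Let $R$ be a quasi-excellent Noetherian domain of dimension $d<\infty$. There is a nonzero $c\in R$ such that, for every ideal $J=(\uf)$ and every $k\geq1$,
\begin{enumerate}[\rm(a)]
\item $c\,\overline{J^{k+d}}\subseteq J^k$, and
\item $c$ kills the image of $H_i(K^{k+d+i}(\uf))\to H_i(K^k(\uf))$ for each $i\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $c$ from Proposition \ref{prop.Ann}. Fix $i\geq0$ and put $m=k+d+i$. If $i=0$, let $z\in\overline{J^m}\cdot 1$. If $i\geq1$, let $z$ be a cycle of degree $i$ in $F^mK^k(\uf)$. The transition map sends $F^mK^m(\uf)$ into $F^mK^k(\uf)$, so by Lemma \ref{lem.Cycles} both parts follow once we show that $c[z]=0$ in $H_i(K^k(\uf))$.

If $J=0$ then $z=0$, because $R$ is reduced and all weights in degree $i$ are less than $m$. Otherwise let $Y$ be the blowup of $\overline{J^m}$. It is proper and birational over $\Spec R$, and $\dim Y\leq d$. By Lemmas \ref{lem.Blowup} and \ref{lem.Exact}, the homology sheaves $\mathcal{H}_j(\cF^m)$ vanish for $j\leq m-k=d+i$. Together with Grothendieck vanishing for $p>d$, this gives $H^p(Y,\mathcal{H}_{i+p}(\cF^m))=0$ for all $p$. Hence $H_i(\RG(Y,\cF^m))=0$.

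The pullback of $z$ to $Y$ is a cycle of $\Gamma(Y,\cF^m)$, by Lemma \ref{lem.Blowup} when $i=0$ and by definition when $i\geq 1$. So $[z]$ maps to zero in $H_i\big(K^k(\uf)\Lotimes\RG(Y,\cO_Y)\big)$. Applying $1\otimes\varphi$, with $\varphi$ from Lemma \ref{lem.Trace}, we obtain $c[z]=0$.
\end{proof}

\subsection{Removing the multiplier}

For an $R$-module $M$, write $H_i^k(\uf;M)=H_i(K^k(\uf)\otimes_R M)$, so that $H_0^k(\uf;M)=M/J^kM$. Since $K^k(\uf)$ is free over $R$, a short exact sequence of modules gives long exact sequences in homology, compatible with the transition maps.

\begin{theorem}\label{thm.ProZero}
Let $R$ be a quasi-excellent Noetherian ring of finite dimension and let $M$ be a finitely generated $R$-module. For each $i\geq1$ there is an $\ell\geq0$ such that the transition map
\[
H_i^{k+\ell}(\uf;M)\to H_i^k(\uf;M)
\]
is zero for all $k\geq1$ and all finite sequences $\uf$ in $R$, of any length.
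\end{theorem}

\begin{proof}
Call $M$ \emph{good} if the conclusion holds for all $i\geq 1$. Extensions of good modules are good. Indeed, let $0\to M'\to M\to M''\to0$ be exact, and let $\ell'$ and $\ell''$ work for $M'$ and $M''$ in degree $i$. The image of $H_i^{k+\ell'+\ell''}(\uf;M)$ in $H_i^{k+\ell'}(\uf;M)$ comes from $H_i^{k+\ell'}(\uf;M')$, and so it dies in $H_i^k(\uf;M)$.

By prime filtrations, it now suffices to show that each $R/\fp$ is good. By Noetherian induction, after replacing $R$ with $R/\fp$, we may assume that $M=R$ is a domain and that all finitely generated torsion modules are good. Take $c$ and $d$ as in Proposition \ref{prop.UpToC}, and let $\ell'$ work for $R/cR$ in degree $i+1$. The sequence $0\to R\xrightarrow{c}R\to R/cR\to 0$ gives an exact sequence
\[
H_{i+1}^{k+\ell'}(\uf;R/cR)\xrightarrow{\ \delta\ }H_i^{k+\ell'}(\uf;R)\xrightarrow{\ c\ }H_i^{k+\ell'}(\uf;R).
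\]
Start with a class in $H_i^{k+\ell'+d+i}(\uf;R)$. By Proposition \ref{prop.UpToC}(b), its image in $H_i^{k+\ell'}(\uf;R)$ is killed by $c$, so that image equals $\delta(y)$ for some $y$. Since $y$ dies in $H_{i+1}^k(\uf;R/cR)$, the class $\delta(y)$ dies in $H_i^k(\uf;R)$. Thus $\ell=\ell'+d+i$ works.
\end{proof}

\begin{corollary}[Uniform Artin-Rees]\label{cor.AR}
Let $R$ be a quasi-excellent Noetherian ring of finite dimension, and let $N\subseteq M$ be finitely generated $R$-modules. There is an $\ell$ such that $J^{k+\ell}M\cap N\subseteq J^kN$ for all ideals $J$ and all $k\geq0$.
\end{corollary}

\begin{proof}
The case $k=0$ is trivial. Take $\ell$ from Theorem \ref{thm.ProZero} for $M/N$ and $i=1$, and write $J=(\uf)$. The sequence
\[
H_1^{k+\ell}(\uf;M/N)\xrightarrow{\ \delta\ }N/J^{k+\ell}N\to M/J^{k+\ell}M
\]
is exact, so the class of any element of $J^{k+\ell}M\cap N$ has the form $\delta(y)$. Since $y$ dies in $H_1^k(\uf;M/N)$, the element dies in $N/J^kN$.
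\end{proof}

The last deduction follows Huneke \cite{Hu}.

\begin{corollary}[Uniform \BS]\label{cor.BS}
Let $R$ be a reduced quasi-excellent Noetherian ring of finite dimension. There is an $\ell$ such that $\overline{J^{k+\ell}}\subseteq J^k$ for all ideals $J$ and all $k\geq0$.
\end{corollary}

\begin{proof}
We may assume that $k\geq1$. Suppose first that $R$ is a domain. Take $c$ and $d$ from Proposition \ref{prop.UpToC}, and take $\ell_0$ from Corollary \ref{cor.AR} for $cR\subseteq R$. Then
\[
c\,\overline{J^{k+\ell_0+d}}\subseteq J^{k+\ell_0}\cap cR\subseteq cJ^k,
\]
and we cancel $c$.

In general $R$ embeds in $R'=\prod R/\fp$, the product over its minimal primes. Let $\ell_1$ work for each of these domains, and take $\ell_2$ from Corollary \ref{cor.AR} for $R\subseteq R'$. Then $\overline{J^{k+\ell_1+\ell_2}}\subseteq J^{k+\ell_2}R'\cap R\subseteq J^k$.
\end{proof}

\begin{remark}
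Quasi-excellence was used only through Proposition \ref{prop.Ann}. In both corollaries it can therefore be replaced by the assumption that every $R/\fp$ has an element $c\neq0$ as in Lemma \ref{lem.Trace}. This condition on cohomology annihilators is studied in \cite{IT,DLT}.
\end{remark}

\end{document}
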